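\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{Counting intersecting families of every diversity for $n\ge 2k+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of a family of $k$-subsets of $[n]$ is the least number of members whose removal leaves a family with a common element.
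Yang, for $n\ge 2k+3$, and Li, for $n=2k+2$, showed that almost all intersecting families have diversity zero.
We determine how rare every larger diversity is.
For all $n\ge2k+2$ and all $u\ge1$, the proportion of intersecting families with diversity at least $u$ is given, up to a factor $1+o(1)$ in the exponent, by the subfamilies of a single intersecting family.
For $u\le\frac12\binom{n-3}{k-2}$ we express the exponent through the Kruskal--Katona function.
We also count the non-trivial intersecting families asymptotically, extending a formula of Frankl and Kupavskii from $n\ge2k+2+2\sqrt{k\ln k}$ to $n\ge 2k+2$.
This range is best possible.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\calS_x=\{F\in\binom{[n]}k:x\in F\}$ be the \emph{full star} with center $x$.
A family $\calF\subseteq\binom{[n]}k$ is \emph{intersecting} when no two of its members are disjoint, and \emph{trivial} when it lies in a full star. Put
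\[
M=\binom{n-1}{k-1}\quad\text{and}\quad d=\binom{n-k-1}{k-1}.
\]
For $n>2k$, an intersecting family has at most $M$ members by the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, and a non-trivial one has at most $M-d+1$ members by the Hilton--Milner theorem~\cite{HM}.
The distance of $\calF$ from the trivial families is its \emph{diversity} $\gamma(\calF)=\min_x|\calF\setminus\calS_x|$.

We write $I(n,k)$ for the number of intersecting families in $\binom{[n]}k$, and $I(n,k,\ge u)$ for the number of those with diversity at least $u$.
Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS} showed that $I(n,k)=2^{(1+o(1))M}$ for $n>2k$.
Frankl and Kupavskii~\cite{FK} and, independently, Balogh, Das, Liu, Sharifzadeh, and Tran~\cite{BDLST} showed that the trivial families dominate once $n-2k\ge C\sqrt{k\ln k}$. The former paper also counts the exceptions.

\begin{theorem}[Frankl and Kupavskii~\cite{FK}]\label{thm:FK}
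If $n\ge2k+2+2\sqrt{k\ln k}$ and $k\to\infty$, then $I(n,k,\ge1)=(1+o(1))\,n\binom{n-1}k2^{M-d}$.
\end{theorem}

Balogh, Garcia, Li, and Wagner~\cite{BGLW} established typical triviality for $n\ge2k+100\ln k$ and conjectured it for $n\ge2k+2$.
Yang~\cite{Yang} proved the conjecture for $n\ge2k+3$, and Li~\cite{Li} settled the case $n=2k+2$.

\begin{theorem}[Yang~\cite{Yang}, Li~\cite{Li}]\label{thm:YL}
If $n\ge2k+2$ and $k\to\infty$, then $I(n,k,\ge1)=o(2^M)$, and so $I(n,k)=(n+o(1))2^M$.
\end{theorem}

Both proofs give upper bounds that lose a constant factor in the saving. Near a fixed star, the bound in~\cite{Yang} is essentially $2^{M-d/10}$, and the one in~\cite{Li} is $2^{M-ck^2}$.
For $n\in\{2k+1,2k+2\}$ and $\xi\ge C\log^2k/d$, Li also shows that at most $2^{M-c\xi M/k}$ intersecting families have diversity above $\xi M$. Here $c$ and $C$ are unspecified positive constants.

We find the correct saving for every diversity. With logarithms to base $2$, define
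\[
\Lambda(\calC,u)=M-\log\bigl|\{\calF\subseteq\calC:\gamma(\calF)\ge u\}\bigr|
\quad\text{and}\quad
\Lambda(u)=\min_{\calG\text{ intersecting}}\Lambda(\calG,u).
\]
Call a positive integer $u$ \emph{feasible} if $I(n,k,\ge u)>0$.
The subfamilies of one intersecting family show that $I(n,k,\ge u)\ge2^{M-\Lambda(u)}$. Our main theorem says that this bound always has the right saving.

\begin{theorem}\label{thm:main}
As $k\to\infty$, uniformly over all $n\ge2k+2$ and all feasible $u$,
\[
I(n,k,\ge u)=2^{M-(1+o(1))\Lambda(u)}.
\]
\end{theorem}

The exponent is explicit up to half the diversity of the family $\{F:|F\cap[3]|\ge2\}$.
Let $\sigma(a)$ be the least possible number of $(k-1)$-sets covered by $a$ sets of size $n-k-1$; it is given by the Kruskal--Katona theorem. Write $\binom a{\ge u}=\sum_{i\ge u}\binom ai$.

\begin{theorem}\label{thm:explicit}
As $k\to\infty$, uniformly over all $n\ge2k+2$ and $1\le u\le\frac12\binom{n-3}{k-2}$,
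\[
I(n,k,\ge u)=2^{M-(1+o(1))\Phi(u)},\quad\text{where}\quad
\Phi(u)=\min_{u\le a\le\binom{n-3}{k-2}}\left\{\sigma(a)-\log\binom a{\ge u}\right\}.
\]
\end{theorem}

For $u=1$ we obtain the sharp form of Theorem~\ref{thm:YL}.

\begin{theorem}\label{thm:one}
If $n\ge2k+2$ and $k\to\infty$, then
\[
I(n,k,\ge1)=(1+o(1))\,n\binom{n-1}k2^{M-d},
\]
and almost all non-trivial intersecting families have diversity one.
\end{theorem}

All three statements fail for $n=2k+1$, where $I(n,k,\ge1)=2^{M+2^{(1+o(1))k}}$ by~\cite{Li}. Our proofs do not use Theorem~\ref{thm:YL}.

The argument has three parts.
When $n-2k>\log^2k$, a local form of the set-pair inequality shows that there are very few large maximal intersecting families.
For smaller $n$ we use containers whose number is negligible compared with the saving that they produce.
Near a star, an entropy form of the Kruskal--Katona theorem shows that a container is no better than an extremal family.
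Far from every star, we turn a container into a self-dual Boolean function, correct its influences, and turn it back into an intersecting family with essentially as many subfamilies of large diversity.

\section{Preliminaries}

\subsection{Notation}

Throughout, $k$ is large and
\[
q=n-2k\ge2,\qquad r=n-k-1,\qquad a^*=\binom{n-3}{k-2}=\binom{n-3}r,\qquad\beta=k^{-7/4}.
\]
Since $d=\binom r{k-1}\ge\binom r2$, we have $d\ge k^2/2$ and $n=o(d)$.
We write $t_+=\max\{t,0\}$, $H_2$ for the binary entropy function, and $\Ent$ for Shannon entropy. A set of size $m$ has at most $(em/s)^s$ subsets of size at most $s$, for every real $0<s\le m$.

The Kneser graph $KG(n,k)$ joins disjoint $k$-subsets of $[n]$, and $N(\cdot)$ denotes the neighborhood of a set of vertices in a graph.
For a fixed $x\in[n]$, let $X=\binom{[n]\setminus\{x\}}r$ and $Y=\binom{[n]\setminus\{x\}}{k-1}$.
The inclusion graph between $X$ and $Y$ has degree $d$ on $X$ and $(1+q/k)d$ on $Y$. In it, we denote the neighborhood of $\calA\subseteq X$ by $\partial\calA$.
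As in~\cite{BGLW,Yang}, an intersecting family $\calF$ gives
\[
\calA_x(\calF)=\{[n]\setminus(F\cup\{x\}):F\in\calF\setminus\calS_x\}\subseteq X,
\]
and $\calF$ contains no set $B\cup\{x\}$ with $B\in\partial\calA_x(\calF)$. So at most $2^{M-|\partial\calA|}$ intersecting families have $\calA_x(\calF)=\calA$.

A function $\psi:\{0,1\}^m\to\{0,1\}$ is \emph{self-dual} if $\psi(\bar y)=1-\psi(y)$ for all $y$, where $\bar y$ is the complement of $y$.
The influence $\Inf_i(\psi)$ is the probability that flipping the $i$th coordinate of a uniform $y$ changes $\psi(y)$, and $\Inf(\psi)=\sum_i\Inf_i(\psi)$.
Majority on an odd number $m$ of variables is self-dual and has all influences $\Theta(m^{-1/2})$.

\subsection{Tools}

For real $z\ge r$, define the decreasing function
\[
\rho(z)=\binom z{k-1}\Big/\binom zr=\prod_{i=0}^{q-1}\frac{r-i}{z-k+1-i}.
\]

\begin{theorem}[Kruskal~\cite{Kruskal}, Katona~\cite{Katona}, Lov\'asz~\cite{Lovasz}]\label{thm:KK}
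The minimum $\sigma(a)$ is attained by the first $a$ sets in the colexicographic order. If $a=\binom zr$ with $z\ge r$ real, then $\sigma(a)\ge\rho(z)a$.
\end{theorem}

Since $\rho(n-3)=r/(r-q)$, it follows that
\begin{equation}\label{eq:gap}
\sigma(a)-a\ge\frac qn\sigma(a)\quad\text{for }1\le a\le a^*.
\end{equation}
We also set
\[
\Delta=\sigma(a^*)-a^*=\binom{n-3}{k-1}-\binom{n-3}{k-2}=\frac{q(n-k)}{(n-1)(n-2)}M\ge\frac{qM}{2n}.
\]
The next statement is the case $u=3$ of~\cite[Theorem~2]{KZ}, the diversity form of a theorem of Frankl.

\begin{theorem}[Frankl~\cite{Frankl}, Kupavskii and Zakharov~\cite{KZ}]\label{thm:Frankl}
If $\calG\subseteq\binom{[n]}k$ is intersecting and $\gamma(\calG)\ge\binom{n-4}{k-3}$, then $|\calG|\le M-\Delta$.
\end{theorem}

\begin{theorem}[Bollob\'as~\cite{Bollobas}]\label{thm:Bollobas}
If $F_1,\ldots,F_m$ are $k$-sets, $W_1,\ldots,W_m$ are $s$-sets, and $F_j\cap W_i=\varnothing$ exactly when $i=j$, then $m\le\binom{k+s}s$.
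\end{theorem}

We need the following standard facts about the Johnson scheme; see~\cite{Filmus,GM}.
For $k\le n/2$, the real functions on $\binom{[n]}k$ form an orthogonal sum $V_0\oplus\cdots\oplus V_k$ of pairwise non-isomorphic irreducible $S_n$-modules, and $V_j$ contains
\[
\chi_j(F)=\prod_{s=1}^j\bigl(\mathbf 1_{2s-1\in F}-\mathbf 1_{2s\in F}\bigr).
\]
Hence a Markov transition $F\to F'$ that is invariant under $S_n$ acts on $V_j$ as the scalar
\begin{equation}\label{eq:eigen}
\lambda_j=\E[\chi_j(F')\mid F],\quad\text{where }F\cap[2j]=\{1,3,\ldots,2j-1\}.
\end{equation}
The component of a function $f$ in $V_1$ has the form $c(F)=\sum_{x\in F}c_x$ with $c([n])=0$. For uniform $F$,
\begin{equation}\label{eq:linear}
\E[f(F)\mid x\notin F]=\E f-\frac k{n-1}c_x\quad\text{and}\quad\frac{k(n-k)}{n(n-1)}\sum_xc_x^2\le\E f^2.
\end{equation}

\begin{lemma}\label{lem:Lambda}
Every feasible $u$ satisfies $\max\{d-1,qu/(2n)\}\le\Lambda(u)\le M$. If $1\le u\le a^*/2$, then $u$ is feasible and $\Phi(u)-1\le\Lambda(u)\le\Phi(u)+n$.
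\end{lemma}

\begin{proof}
Let $\calG$ be intersecting with $\gamma(\calG)=a\ge u$. Then $M\ge\Lambda(\calG,u)\ge M-|\calG|\ge d-1$.
Also $M-|\calG|\ge\sigma(a)-a\ge qa/n$ if $a\le a^*$, and $M-|\calG|\ge\Delta$ otherwise. This proves the first assertion.

Let $u\le a^*/2$. If $a\le a^*$, then $\calG$ has at most $\binom a{\ge u}2^{M-\sigma(a)}$ subfamilies of diversity at least $u$. Otherwise it has at most $2^{M-\Delta}\le2\binom{a^*}{\ge u}2^{M-\sigma(a^*)}$ subfamilies in all. So $\Lambda(u)\ge\Phi(u)-1$.

Conversely, let $u\le a\le a^*$ and $x=1$. By Theorem~\ref{thm:KK}, there is a family $\calA$ of $a$ subsets of $\{4,\ldots,n\}$ of size $r$ with $|\partial\calA|=\sigma(a)$.
The sets $\{2,\ldots,n\}\setminus A$ with $A\in\calA$ contain $\{2,3\}$. Together with the sets $B\cup\{1\}$, $B\in Y\setminus\partial\calA$, they form an intersecting family $\calG$.
Every set that contains $1$ and meets $\{2,3\}$ is in $\calG$, so each $y\ne1$ is avoided by at least $a^*\ge2u$ members of $\calG\cap\calS_1$.
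By Harris's inequality~\cite{Harris}, a uniformly random subfamily of $\calG\cap\calS_1$ has at least $u$ members avoiding $y$, for all $y\ne1$, with probability at least $2^{-n}$.
Thus $\calG$ has at least $\binom a{\ge u}2^{M-\sigma(a)-n}$ subfamilies of diversity at least $u$.
\end{proof}

In particular $n=o(\Lambda(u))$, so factors $2^{O(n)}$ can be ignored in our upper bounds.

Our container lemma is a three-round greedy argument of the type used by Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sapozhenko}. Containers of small maximum degree are also central to~\cite{Yang,Li}. What matters here is that most of the cost is charged to the difference $|R|-|Q|$.

\begin{lemma}\label{lem:container}
Consider a bipartite graph with degree $D\ge k^2/2$ on the part $X'$ and degree $\kappa D$ on the part $Y'$, where $1\le\kappa\le1+k^{-1}\log^2k$. There is a collection $\calW$ of pairs $(Q,R)$ of nonempty sets $Q\subseteq X'$ and $R\subseteq Y'$ such that
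\begin{enumerate}[label=(\roman*)]
\item for every nonempty $\calA\subseteq X'$, some pair satisfies $\calA\subseteq Q$ and $R\subseteq N(\calA)$;
\item in each pair, $|Q|\le2|R|$ and every vertex of $Q$ has at most $\beta D$ neighbors outside $R$;
\item the number of pairs with $|R|=g$ and $|Q|=h$ is at most $2^{E(g,h)}$, where
\[
E(g,h)=k^{-1/5}(g-h)_++k^{-6/5}g\log(2|X'|/g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_1=k^{-3/4}$, $\beta_2=k^{-5/4}$ and $\beta_3=\beta$. Given $\calA$, start with $T=\varnothing$ and $Q_0=X'$.
In round $i\in\{1,2,3\}$, while some vertex of $\calA$ has more than $\beta_iD$ neighbors outside $N(T)$, add one such vertex to $T$.
At the end of the round, let $R_i=N(T)$ and let $Q_i$ consist of the vertices of $Q_{i-1}$ with at most $\beta_iD$ neighbors outside $R_i$. Then $\calA\subseteq Q_i$, and counting edges gives $(1-\beta_i)|Q_i|\le\kappa|R_i|$.
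So the collection $\calW$ of all resulting pairs $(Q_3,R_3)$ satisfies (i) and (ii).

Suppose that $|R_3|=g$ and $|Q_3|=h$. Then $h\le|Q_i|\le2g$, and hence
\[
g-|R_i|\le(g-h)_++2g(\beta_i+\kappa-1).
\]
The first round adds at most $g/(\beta_1D)\le s_1:=2k^{-5/4}g$ vertices. For $i\in\{1,2\}$, round $i+1$ adds at most
\[
\frac{g-|R_i|}{\beta_{i+1}D}\le s_2:=2k^{-1/4}(g-h)_++8k^{-5/4}g\log^2k
\]
vertices, all from $Q_1$. The three added sets determine the pair, and the first determines $Q_1$. So there are at most $(e|X'|/s_1)^{s_1}(2eg/s_2)^{2s_2}\le2^{E(g,h)}$ pairs.
\end{proof}

\section{Reduction to $n\le2k+\log^2k$}

Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS} counted maximal intersecting families by applying Theorem~\ref{thm:Bollobas} to minimal generating sets. We use a local form of their argument.

\begin{lemma}\label{lem:local}
Suppose that each member of $\calT\subseteq\binom{[n]}k$ has a neighbor in $KG(n,k)$ that is adjacent to no other member of $\calT$. Then, for $1\le s\le\min\{k,q\}$,
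\[
|N(\calT)|\ge|\calT|\binom qs\binom ks\Big/\binom{k+s}s.
\]
\end{lemma}

\begin{proof}
Let $G_i$ be such a neighbor of $F_i\in\calT$. Replacing $s$ elements of $G_i$ by $s$ elements of $[n]\setminus(F_i\cup G_i)$ produces $\binom qs\binom ks$ neighbors of $F_i$.
Suppose that the indices $i$ and $j$ both produce $G$. Since $F_j\cap G=\varnothing$, we have $F_j\cap(G_i\setminus G)=F_j\cap G_i$, which is empty exactly when $i=j$.
By Theorem~\ref{thm:Bollobas}, at most $\binom{k+s}s$ indices produce $G$.
\end{proof}

\begin{theorem}\label{thm:large}
If $q>\log^2k$ and $u$ is feasible, then $I(n,k,\ge u)\le2^{M-(1-1/n)\Lambda(u)+O(n)}$.
\end{theorem}

\begin{proof}
Let $\calG$ be a non-trivial maximal intersecting family of size $M-\ell$, and let $x$ attain the minimum in $\gamma(\calG)$.
Take a minimal $\calT\subseteq\calG\setminus\calS_x$ with $N(\calT)=N(\calG\setminus\calS_x)$.
By maximality, $\calG$ is the complement of $N(\calG)$. So $\calG\cap\calS_x=\calS_x\setminus N(\calT)$, and $x$ and $\calT$ determine first $N(\calG)$ and then $\calG$.

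We have $|N(\calT)|\le n^2\ell$. Indeed, suppose that $\gamma(\calG)\le a^*$ and put $\calA=\calA_x(\calG)$. Then $\ell\ge|\partial\calA|-|\calA|\ge|\partial\calA|/n$ by \eqref{eq:gap}, and every member of $N(\calT)$ contains a member of $\partial\calA$.
If instead $\gamma(\calG)>a^*$, then $\ell\ge\Delta\ge M/n$, while $|N(\calT)|\le nM$.

For $s=\lfloor\log k\rfloor$ we have $\binom ks\ge\frac12\binom{k+s}s$ and $\binom qs\ge(q/s)^s\ge2n^4$. The latter follows from $q/s\ge\log k$ when $q\le k$, and from $q/s\ge\sqrt n$ when $q>k$.
Lemma~\ref{lem:local} now gives $|\calT|\le\ell/n^2$. So there are at most $n2^{\ell/n}$ families $\calG$ for each $\ell$.
Each has at most $2^{M-\max\{\ell,\Lambda(u)\}}$ subfamilies of diversity at least $u$. Summing over $\ell\le M$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:explicit}, and~\ref{thm:one}}

Two estimates cover the remaining range. The first concerns families close to a star.

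\begin{theorem}\label{thm:near}
Let $2\le q\le\log^2k$, $1\le u\le a^*/2$, and $\zeta=\zeta(k)\to0$. Then
\[
\sum_{\substack{\calA\subseteq X\\|\calA|\ge u,\ |\partial\calA|\le\zeta M}}2^{-|\partial\calA|}\le2^{-(1-o(1))\Phi(u)}.
\]
\end{theorem}

\begin{theorem}\label{thm:far}
Let $2\le q\le\log^2k$. Uniformly over all feasible $u\ge M/k$,
\[
I(n,k,\ge u)\le2^{M-(1-o(1))\Lambda(u)+o(qM/k)}.
\]
\end{theorem}

These are proved in Sections~\ref{sec:near} and~\ref{sec:far}. We first deduce the main results from them.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
By Lemma~\ref{lem:Lambda}, it is enough to prove the upper bound in Theorem~\ref{thm:main}. By Theorem~\ref{thm:large}, we may assume that $q\le\log^2k$.
Passing to a subsequence, we may also assume that either $u\ge\eps M$ for a fixed $\eps>0$, or $u=o(M)$.
In the first case $\Lambda(u)\ge\eps qM/(2n)$, and Theorem~\ref{thm:far} gives the result.

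Let $u=o(M)$. For a fixed positive integer $J$, the number $a=\binom{n-2-J}r=(2^{-J-1}+o(1))M$ exceeds $2u$, so
\[
\Phi(u)\le(\rho(n-2-J)-1)a+1=O(J2^{-J}qM/k).
\]
As $J$ is arbitrary, $\Lambda(u)=o(qM/k)$.
By the first case, if $\zeta\ge k^{-1/2}$ tends to zero slowly enough, then at most $2^{M-\Lambda(u)}$ intersecting families have diversity at least $\zeta^2M$.

Every other family counted by $I(n,k,\ge u)$ has a center $x$ for which $\calA=\calA_x(\calF)$ satisfies $u\le|\calA|<\zeta^2M$.
Since $|X|\le2M$, there are $2^{o(\zeta M)}$ such sets $\calA$. Hence at most $2^{M-\zeta M/2}\le2^{M-\Lambda(u)}$ of these families have $|\partial\calA|>\zeta M$.
By Theorem~\ref{thm:near} and Lemma~\ref{lem:Lambda}, at most $n2^{M-(1-o(1))\Lambda(u)}$ of them have $|\partial\calA|\le\zeta M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A family of diversity one consists of a set $F$ avoiding some $x$, together with some of the $M-d$ members of $\calS_x$ that meet $F$. There are $n\binom{n-1}k2^{M-d}$ such choices.
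For each $y\ne x$, at least $a^*$ of these $M-d$ sets avoid $y$. So all but a proportion $n(a^*+1)2^{-a^*}=o(1)$ of the choices satisfy $|\calF\setminus\calS_y|\ge2$ for every $y\ne x$, and then $\calF$ has diversity one and determines $x$ and $F$.
Thus there are $(1+o(1))n\binom{n-1}k2^{M-d}$ families of diversity one.

For $q\ge k^{2/3}$ we finish with Theorem~\ref{thm:FK}. Let $q<k^{2/3}$, so that $\sigma(2)=d+\binom{r-1}{k-2}=(2-o(1))d$.
If $2\le a\le\binom{r+3}r$, then $\sigma(a)/a\ge\rho(r+3)\to\infty$, and hence $\sigma(a)-a\ge(2-o(1))d$. If $\binom{r+3}r<a\le a^*$, then \eqref{eq:gap} gives
\[
\sigma(a)-a\ge\frac qn\binom{r+3}{k-1}\ge\frac qn\left(\frac k{q+3}\right)^3d\ge2d.
\]
Therefore $\Phi(2)\ge(2-o(1))d$, and $I(n,k,\ge2)=o(2^{M-d})$ by Theorem~\ref{thm:explicit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:near}}\label{sec:near}

Put $a_0=\binom{r+k^{1/3}}r$. If $u\le a\le a_0$, then $\sigma(a)/a\ge\rho(r+k^{1/3})\ge k^{4/3}/4$.
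So there are at most $2^{na}=2^{o(\sigma(a))}$ sets $\calA$ of size $a$. Since $\sigma(a)\ge\sigma(u)\ge\Phi(u)$, the terms with $|\calA|\le a_0$ contribute at most $2^{-(1-o(1))\Phi(u)}$.

For the other terms, apply Lemma~\ref{lem:container} to the inclusion graph between $X$ and $Y$.
We only need pairs $(Q,R)$ whose sizes $g=|R|$ and $h=|Q|$ satisfy $g\le\zeta M$ and $\max\{u,a_0\}\le h\le2\zeta M$. Fix such a pair, and write
\[
h=\binom zr\quad\text{and}\quad J=n-2-z.
\]
Then $z-r=k-1-J\ge k^{1/3}$, and $J\to\infty$ because $h=o(M)$. Since $1/\rho(z)=\prod_{i<q}(1-J/(r-i))$,
\begin{equation}\label{eq:rho}
1-1/\rho(z)=\Omega(\min\{1,qJ/k\})=\Omega(J/k).
\end{equation}

\begin{claim}\label{claim:entropy}
We have $g\ge(1-k^{-3/2})\rho(z)h$.
\end{claim}

\begin{proof}
We use the entropy proof of Lov\'asz's bound due to Chao and Yu~\cite{ChaoYu}.
Let $(v_1,\ldots,v_r)$ be a uniformly random ordering of a uniformly random member of $Q$, and put $s_i=2^{\Ent(v_i\mid v_1,\ldots,v_{i-1})}$.
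Let $w=v_i$ with probability $t=1/(1+s_{i+1})$, and $w=v_{i+1}$ otherwise. Then $(v_1,\ldots,v_{i-1},w)$ is distributed as $(v_1,\ldots,v_i)$, so
\[
\log s_i\ge\Ent(w\mid v_1,\ldots,v_i)=H_2(t)+(1-t)\log s_{i+1}=\log(1+s_{i+1}).
\]
Thus the indices with $s_i\ge z-i+1$ form an initial segment. As $s_1\cdots s_r=r!\,h=z(z-1)\cdots(z-r+1)$, it follows that $s_1\cdots s_{k-1}\ge z(z-1)\cdots(z-k+2)$.
In other words, $B=\{v_1,\ldots,v_{k-1}\}$ has $\Ent(B)\ge\log\binom z{k-1}=\log(\rho(z)h)$.

By Lemma~\ref{lem:container}(ii), $B$ lies outside $R$ with probability at most $\beta$, and it takes at most $dh\le2dg$ values. Since $\log d=O(\log^3k)$,
\[
\Ent(B)\le\log g+H_2(\beta)+\beta\log(2d)\le\log g+k^{-7/4+o(1)}.\qedhere
\]
\end{proof}

Combining the claim with \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:gh}
g-h\ge(1-o(1))(\rho(z)-1)h\quad\text{and}\quad g-h=\Omega(Jg/k).
\end{equation}
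Moreover $|X|/g\le|X|/h\le n^{J+2}$. Hence $E(g,h)=o(g-h)$.

\begin{claim}\label{claim:construct}
Some integer $a$ with $h\le a\le a^*$ satisfies $\sigma(a)-a\le(1+o(1))(g-h)$.
\end{claim}

\begin{proof}
Let $K=\lfloor\min\{\sqrt J,\log k\}\rfloor$ and $z_1=\lfloor z\rfloor-K$. Then $\binom{z_1}r\le(2/3)^Kh=o(h)$ and $\rho(z_1)/\rho(z)=1+O(Kq/(z-r))$.
The error term is $O(Kq/k)$ if $J\le k/2$, and it is always $o(1)$. So it is $o(\min\{1,qJ/k\})$, and \eqref{eq:rho} gives $\rho(z_1)-1\le(1+o(1))(\rho(z)-1)$.

Suppose that $\calA\subsetneq X$ satisfies $|\partial\calA|\le\rho(z_1)|\calA|$, as the empty family does. Add to $\calA$ all $r$-subsets of a random $z_1$-subset of $[n]\setminus\{x\}$.
The expected increases of $|\calA|$ and $|\partial\calA|$ are
\[
\binom{z_1}r\left(1-\frac{|\calA|}{|X|}\right)>0\quad\text{and}\quad\binom{z_1}{k-1}\left(1-\frac{|\partial\calA|}{|Y|}\right).
\]
The second is at most $\rho(z_1)$ times the first, because $|\partial\calA|/|Y|\ge|\calA|/|X|$ by biregularity.
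A choice that leaves $\calA$ unchanged also leaves $\partial\calA$ unchanged. So some choice enlarges $\calA$ and preserves the inequality.
Repeating this step, we reach a size $a$ with $h\le a\le(1+o(1))h$ and $\sigma(a)\le\rho(z_1)a$. The claim follows from \eqref{eq:gh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Put $t=g-\log\binom h{\ge u}\ge g-h$. Since $\binom a{\ge u}\ge2^{a-h}\binom h{\ge u}$, Claim~\ref{claim:construct} gives
\[
\Phi(u)\le\sigma(a)-a+h-\log\binom h{\ge u}\le(1+o(1))t.
\]
The sets $\calA$ assigned to pairs with sizes $g$ and $h$ therefore contribute at most
\[
2^{E(g,h)}\binom h{\ge u}2^{-g}\le2^{-(1-o(1))t}\le2^{-(1-o(1))\Phi(u)}.
\]
There are only $2^{O(n)}$ choices of $g$ and $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:far}}\label{sec:far}

Call $\calC\subseteq\binom{[n]}k$ \emph{sparse} if it induces a subgraph of $KG(n,k)$ with maximum degree at most $\beta\binom{n-k}k$. Let $f$ be the indicator function of a sparse family $\calC$.
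Let $(F,G)$ be a uniformly random ordered edge of $KG(n,k)$, and put $Z=[n]\setminus(F\cup G)$. Define
\[
\alpha=\E f,\qquad\eta=\Pr[f(F)=f(G)],\qquad\pi_x=1-2\E[f(F)\mid x\notin F].
\]
Thus $|\calC\setminus\calS_x|=(1-\pi_x)|X|/2$, and the average of the $\pi_x$ is $1-2\alpha$. We have
\begin{equation}\label{eq:identity}
\mathbf 1_{f(F)=f(G)}=|1-f(F)-f(G)|=1-f(F)-f(G)+2f(F)f(G).
\end{equation}
Since $\E f(F)f(G)\le\beta$ and $\pi_x=\E[1-f(F)-f(G)\mid x\in Z]$, it follows that
\begin{equation}\label{eq:eta}
|1-2\alpha|\le\eta\le1-2\alpha+2\beta\quad\text{and}\quad\sum_x|\pi_x|\le n\eta.
\end{equation}
If $|\calC|=M-\ell$, then
\begin{equation}\label{eq:ell}
1-2\alpha=\frac qn+\frac{2k\ell}{nM},\quad\text{and so}\quad\ell\ge-0.6\,\frac{qM}k.
\end{equation}

We first pass from $\calC$ to a Boolean function, using the familiar device of embedding a cube in $\binom{[n]}k$ at random.

\begin{claim}\label{claim:cube}
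There is a self-dual function $\psi$ of $o(k)$ variables such that $\Inf(\psi)\le(1+o(1))n\eta/q$ and, for every $\tau\ge0$,
\[
\sum_i(\Inf_i(\psi)-\tau)_+^2\le2\sum_x(\pi_x-\tau)_+^2+k^{o(1)}\bigl(k^{-3/4}+k\eta^2\bigr).
\]
\end{claim}

\begin{proof}
Let $L=\lceil\log k\rceil$, $b=Lq$ and $m=\lfloor k/b\rfloor$. Choose uniformly at random pairwise disjoint subsets of $[n]$, namely $B_0$ of size $k-mb$ and $B_i^0,B_i^1$ of size $b$ for $i\in[m]$. Put $S_i=B_i^0\cup B_i^1$.
For $y\in\{0,1\}^m$, define
\[
F(y)=B_0\cup\bigcup_{i=1}^mB_i^{y_i},\qquad\psi(y,1)=f(F(y)),\qquad\psi(y,0)=1-f(F(\bar y)).
\]
Then $\psi$ is a self-dual function of $m+1=o(k)$ variables. Write $t_i=\Inf_i(\psi)$.

\smallskip\noindent\emph{Total influence.}
Two $k$-sets $F,F'$ with $|F\setminus F'|\le q$ have a common neighbor in $KG(n,k)$.
Hence $F(y)$ is joined to $F(y')$ by a walk of length $2L$ if $y$ and $y'$ differ in one coordinate, and to $F(\bar y)$ by a walk of length $2L+1$.
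If the walk is chosen uniformly, then each of its edges is uniformly distributed, by symmetry.
Along an even walk whose ends have different values of $f$, or an odd walk whose ends have equal values, $f$ is constant on some edge. Therefore
\begin{equation}\label{eq:total}
\E t_i\le2L\eta\ \ (i\le m),\qquad\E t_{m+1}\le(2L+1)\eta,\qquad\E\Inf(\psi)\le(1+o(1))n\eta/q.
\end{equation}

\smallskip\noindent\emph{Concentration.}
Fix $i\le m$ and condition on $B_i^0$ and $B_i^1$. For a $(k-b)$-subset $F_*$ of $[n]\setminus S_i$, let $f'(F_*)$ indicate that $f(F_*\cup B_i^0)\ne f(F_*\cup B_i^1)$, and let $w_i$ be the mean of $f'$.
Then $t_i$ is the average of $f'(F(y)\setminus S_i)$ over $y$, and its conditional mean is $w_i$.
Its conditional variance is at most $w_i\max_{j\ge1}|\lambda_j|$, where the $\lambda_j$ belong to the transition $F(y)\setminus S_i\to F(y')\setminus S_i$ with $y,y'$ independent and uniform.

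We estimate $\lambda_j$ by \eqref{eq:eigen}, after relabeling $[n]\setminus S_i$. Except with probability $O(L^2/m)$, the first $2\min\{j,L\}$ points lie in distinct sets $S_{i'}$, and then they belong to $F(y')$ independently with probability $1/2$.
In that event, $\chi_j$ has mean zero if $j\le L$, and it is nonzero with probability at most $2^{-L}$ if $j>L$. Hence $|\lambda_j|\le k^{-1+o(1)}$ for all $j\ge1$, and
\begin{equation}\label{eq:conc}
\E(t_i-w_i)^2\le k^{-1+o(1)}\eta.
\end{equation}

\smallskip\noindent\emph{The conditional mean.}
Split $B_i^0$ and $B_i^1$ at random into $q$-sets $U_1,\ldots,U_L$ and $U'_1,\ldots,U'_L$.
Replace $U_j$ by $U'_j$ for $j=1,\ldots,L$ in turn, inserting the unique common neighbor at each step. This gives a walk of length $2L$ from $F_*\cup B_i^0$ to $F_*\cup B_i^1$.
The sets $Z$ of its edges are the $2L$ parts, so they partition $S_i$.
Given the parts, and with $F_*$ uniform, each vertex of the walk is uniform among the $k$-sets with a prescribed intersection with $S_i$.

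Write $f=\alpha+c+f_2$, with $c\in V_1$ and $f_2\in\bigoplus_{j\ge2}V_j$. Every edge satisfies $c(F)+c(G)=-c(Z)$.
Summing \eqref{eq:identity} along the walk and averaging over $F_*$, we obtain
\[
w_i\le2L(1-2\alpha)+c(S_i)+\xi_i.
\]
Here $\xi_i$ is a sum of $O(L)$ conditional expectations, given the parts, of terms $2f(F)f(G)$ and $-f_2(F)$. A term of the first kind has second moment at most $4\beta$.
A term of the second kind has second moment $\E f_2(F)f_2(F')$, where $F'$ is obtained by resampling $F$ subject to $F'\cap S_i=F\cap S_i$.
For $j\ge2$, antisymmetry shows that $\chi_j(F')$ has conditional mean zero unless $S_i$ meets both $\{1,2\}$ and $\{3,4\}$. So \eqref{eq:eigen} bounds this second moment by $O(b^2/k^2)$. Altogether, $\E\xi_i^2\le k^{o(1)}\beta$.

By \eqref{eq:linear}, $c_x=\frac{n-1}{2k}(\pi_x-1+2\alpha)$. So \eqref{eq:eta} gives $c_x\le\pi_x+O(\eta+q/k)$ and $\sum_x|c_x|=O(k\eta)$.
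Let $x(i)$ maximize $c_x$ on $S_i$, and let $c'$ be the positive part of the second largest value. Then $c(S_i)\le c_{x(i)}+2bc'$, and
\[
\E c'^2\le\E\sum_{x\ne x'\in S_i}|c_xc_{x'}|=O(b^2\eta^2).
\]
Together with \eqref{eq:conc}, these bounds give $\E(t_i-\pi_{x(i)})_+^2\le k^{o(1)}(\beta+\eta^2)$.

\smallskip\noindent\emph{Choosing the embedding.}
Let $\Xi=t_{m+1}^2+\sum_{i\le m}(t_i-\pi_{x(i)})_+^2$. By \eqref{eq:total} and $\eta\le k^{-1}+k\eta^2$, we have $\E\Xi\le k^{o(1)}(k^{-3/4}+k\eta^2)$.
By Markov's inequality, some outcome satisfies both $\Inf(\psi)\le(1+2/L)\E\Inf(\psi)$ and $\Xi\le L\,\E\Xi$. The points $x(i)$ are distinct, so this outcome has the required properties.
\end{proof}

Next we remove the influences that are too large.

\begin{claim}\label{claim:repair}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $\psi$ be a self-dual function of $m$ variables, let $0<\tau\le1$, and put $\Gamma=\sum_i(\Inf_i(\psi)-\tau)_+^2$.
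Then there is an increasing self-dual function $\psi'$ of $O_\eps(m+\Gamma/\tau^2)$ variables such that
\[
\max_i\Inf_i(\psi')\le(1-\delta)\tau\quad\text{and}\quad\Inf(\psi')\le(1+\eps)\Inf(\psi)+O_\eps(\Gamma/\tau).
\]
\end{claim}

\begin{proof}
Write $t_i=\Inf_i(\psi)$. Substituting a self-dual function $\phi$ of new variables for the $i$th variable preserves self-duality. As $\phi$ is balanced, the new variables have influences $t_i\Inf_j(\phi)$, and the other influences are unchanged.

Choose $s\ge3$ with $(s-1)2^{1-s}\le\eps$, and let $\delta=2^{-s}$. Let $\phi(y_0,\ldots,y_s)$ equal $y_1$ if $y_1=\cdots=y_s$, and $y_0$ otherwise.
This self-dual function has one influence $1-2\delta$ and $s$ influences $2\delta$, with sum at most $1+\eps$. Substitute a copy of it for each variable with $t_i\le(1+\delta)\tau$.
For each other variable, substitute a majority of $O(t_i^2/\tau^2)$ variables whose influences are at most $\tau/(2t_i)$. These variables have total influence $O(t_i^2/\tau)$ in the new function, and $t_i=O_\eps(t_i-\tau)$. All the stated bounds now hold.

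Finally, apply the standard monotonization (see~\cite{BL}): for each direction in turn, sort the two values on every edge of the cube in that direction.
The result is increasing. No influence grows, since sorting two pairs of numbers does not increase their $\ell_1$-distance.
Self-duality is preserved, since an edge with values $(v,v')$ is opposite to an edge with values $(1-v',1-v)$.
\end{proof}

We now return to $k$-sets. We identify $\{0,1\}^m$ with $2^{[m]}$ and put $\Inf_x(\psi)=0$ for $x>m$.

\begin{claim}\label{claim:back}
If $\psi$ is an increasing self-dual function of $m=o(k)$ variables, then the family $\calG=\{F\in\binom{[n]}k:\psi(F\cap[m])=1\}$ is intersecting, and its parameters satisfy
\[
1-2\alpha(\calG)\le(1+o(1))\frac qn\Inf(\psi)\quad\text{and}\quad\pi_x(\calG)\le(1+o(1))\Inf_x(\psi)+O\!\left(\frac qn\Inf(\psi)\right).
\]
\end{claim}

\begin{proof}
For an edge $(F,G)$, we have $G\in\calG$ exactly when $\psi((F\cup Z)\cap[m])=0$. Hence $\calG$ is intersecting.
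Moreover, $1-2\alpha(\calG)$ is the probability that $\psi$ changes from $0$ to $1$ as the elements of $Z$ are added to $F$ in random order, and $\pi_x(\calG)$ is the same probability conditioned on $x\in Z$.

For $k\le k'\le k+q$, a uniform $k'$-set has any prescribed intersection with $[m]$ with probability at most $\binom{n-m}{\lfloor(n-m)/2\rfloor}/\binom n{k'}=(1+o(1))2^{-m}$.
There are $2^{m-1}\Inf_i(\psi)$ subsets of $[m]$ at which adding $i$ changes $\psi$, and a given absent element is added next with probability $(2+o(1))/n$.
So each of the $q$ steps changes $\psi$ with probability at most $(1+o(1))\Inf(\psi)/n$.

Given $x\in Z$, we may add $x$ first. This step changes $\psi$ with probability at most $(1+o(1))\Inf_x(\psi)$, since $\Pr[x\notin F]=1/2+o(1)$.
At each later step the current set is uniform subject to containing $x$, so $\psi$ changes with probability $O(\Inf(\psi)/n)$.
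\end{proof}

\begin{claim}\label{claim:compare}
Uniformly over all feasible $u\ge M/k$ and all sparse $\calC$ with $\Lambda(\calC,u)<\infty$,
\[
\Lambda(u)\le\Lambda(\calC,u)+o\bigl(\Lambda(\calC,u)+qM/k\bigr).
\]
\end{claim}

\begin{proof}
Let $|\calC|=M-\ell$, and define $\theta>0$ by $\theta^2=\Lambda(\calC,u)/M+q/k$. Since $\ell\le\Lambda(\calC,u)$, \eqref{eq:eta} and \eqref{eq:ell} give
\[
\theta^2\ge0.4q/k,\qquad\eta=O(\theta^2),\qquad|\ell|=O(\theta^2M).
\]
Fix $0<\eps<1$. We show that $\Lambda(u)\le\Lambda(\calC,u)+O(\eps\theta^2M)$ for large $k$, with an absolute implied constant.

Choose uniformly a subfamily of $\calC$ with diversity at least $u$. Let $p_F$ be the probability that it contains $F\in\calC$, and let $p$ be the average of the $p_F$.
Adding a set never decreases the diversity, so $p_F\ge1/2$. By subadditivity and concavity of entropy,
\begin{equation}\label{eq:ent}
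M-\Lambda(\calC,u)\le\sum_{F\in\calC}H_2(p_F)\le|\calC|H_2(p).
\end{equation}
As $H_2(t)\le1-(t-1/2)^2$, the first inequality also gives
\begin{equation}\label{eq:L2}
\sum_{F\in\calC}(p_F-p)^2+|\calC|(p-1/2)^2=\sum_{F\in\calC}(p_F-1/2)^2\le\Lambda(\calC,u)-\ell\le\theta^2M.
\end{equation}

Define $\tau_0<1$ by $u=p(1-\tau_0)|X|/2$. Let $\nu(F)=p_F-p$ on $\calC$ and $\nu(F)=0$ elsewhere, so that $\E\nu=0$.
For every $x$, the inequality $\sum_{F\in\calC\setminus\calS_x}p_F\ge u$ says that $\pi_x-\tau_0\le(2/p)\E[\nu(F)\mid x\notin F]$.
Averaging over $x$ gives the first bound below, and \eqref{eq:linear} with \eqref{eq:L2} gives the second:
\begin{equation}\label{eq:tau}
\tau_0\ge1-2\alpha\ge-2\beta\quad\text{and}\quad\sum_x(\pi_x-\tau_0)_+^2=O(\theta^2).
\end{equation}

Suppose that $\calG$ is intersecting and $\pi_x(\calG)\le\tau$ for all $x$, where $\tau_0\le\tau<1$. Put
\[
p'=p\,\frac{1-\tau_0}{1-\tau}+\frac1k.
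\]
If $p'\le1$, take a uniform subfamily of $\calG$ of size $\lceil p'|\calG|\rceil$. Since $(p'-1/k)\gamma(\calG)\ge u\ge M/k$, the number of its members avoiding any given point has mean at least $u+M/k^2$. The variance is at most $M$.
By Chebyshev's inequality, the subfamily has diversity at least $u$ with probability $1-o(1)$. Therefore
\begin{equation}\label{eq:sample}
\Lambda(u)\le M-|\calG|H_2(p')+O(n)\quad\text{if }p'\le1.
\end{equation}

\smallskip\noindent\emph{Case 1: $\theta\ge k^{-1/10}$.}
Apply Claim~\ref{claim:back} to a majority of $\Theta(\sqrt k)$ variables. The family $\calG$ has $|\calG|\ge M-O(qk^{-3/4}M)\ge|\calC|-o(\theta^2M)$ and $\pi_x(\calG)=O(k^{-1/4})$.
With $\tau=\max\{\tau_0,\max_x\pi_x(\calG)\}$, we get $p\le p'\le p+O(k^{-1/4})$.
If $p'\le1$, then $H_2(p')\ge H_2(p)-o(\theta^2)$, and we finish by \eqref{eq:ent} and \eqref{eq:sample}.
If $p'>1$, then $H_2(p)=o(\theta^2)$, and \eqref{eq:ent} gives $\Lambda(\calC,u)\ge M-o(\theta^2M)\ge\Lambda(u)-o(\theta^2M)$.

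\smallskip\noindent\emph{Case 2: $\theta<k^{-1/10}$.}
Now $|\calC|=(1+o(1))M$, so $p-1/2=O(\theta)$ by \eqref{eq:L2}. Let $\tau=\max\{\tau_0,\eps\theta\}$, and take $\psi$ from Claim~\ref{claim:cube}.
By \eqref{eq:tau} and $\theta=\Omega(k^{-1/2})$,
\[
\Gamma=\sum_i(\Inf_i(\psi)-\tau)_+^2\le O(\theta^2)+k^{o(1)}\bigl(k^{-3/4}+k\theta^4\bigr)\le k^{0.95}\theta^3.
\]
Hence $\Gamma/\tau=o(n\theta^2/q)$ and $\Gamma/\tau^2=o(k)$. Claims~\ref{claim:repair} and~\ref{claim:back} give an intersecting family $\calG$ with
\begin{gather*}
1-2\alpha(\calG)\le(1+\eps)\eta+o(\theta^2)\le1-2\alpha+O(\eps\theta^2),\\
\pi_x(\calG)\le(1+o(1))(1-\delta)\tau+O(\theta^2)\le\tau.
\end{gather*}
The first line says that $|\calG|\ge|\calC|-O(\eps\theta^2M)$.
Also $p\le p'\le p+O(\eps\theta)<1$, and the derivative of $H_2$ is $O(\theta)$ on $[p,p']$. So $H_2(p')\ge H_2(p)-O(\eps\theta^2)$, and again \eqref{eq:ent} and \eqref{eq:sample} finish the proof.
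\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Apply Lemma~\ref{lem:container}, with $\kappa=1$, to the disjointness graph between two copies of $\binom{[n]}k$.
If the pair $(Q,R)$ is assigned to a nonempty intersecting family $\calF$, then $R\subseteq N(\calF)$ is disjoint from $\calF$. So $\calF$ lies in $\calC=Q\setminus R$, and this family is sparse.
Writing $g=|R|$, $h=|Q|$ and $|\calC|=M-\ell$, we have
\[
g-h\le\binom nk-2|\calC|=\frac{qM}k+2\ell.
\]
Together with \eqref{eq:ell}, this gives $E(g,h)=o(\ell+qM/k)=o(\Lambda(\calC,u)+qM/k)$ whenever $\Lambda(\calC,u)<\infty$. By Claim~\ref{claim:compare},
\[
\Lambda(\calC,u)-E(g,h)\ge(1-o(1))\Lambda(u)-o(qM/k).
\]
Thus the pairs with given $g$ and $h$ account for at most $2^{M-(1-o(1))\Lambda(u)+o(qM/k)}$ intersecting families of diversity at least $u$. We sum over the $2^{O(n)}$ choices of $g$ and $h$.
\end{proof}

\section{Concluding Remarks}

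Two examples illustrate the exponent when $2\le q\le\log^2k$ and $u=\lfloor cM\rfloor$ with $c$ fixed.

If $1/16<c<1/8$, then $\Lambda(u)=(1+o(1))qM/(4k)$, independently of $c$. Indeed, Lemma~\ref{lem:Lambda} gives $\Lambda(u)\le\Delta+n+1$.
Conversely, an intersecting family of diversity below $\binom{n-4}{k-3}=(1/8+o(1))M$ has $2^{M-\Omega(M)}$ subfamilies of diversity at least $u$, and Theorem~\ref{thm:Frankl} applies to all other families.

If $1/4<c<1/2$, then $\Lambda(u)=(1-H_2(2c)+o(1))M$. Here a family of diversity at least $u$ has at least $un/(n-k)$ members, which gives the lower bound, and random subfamilies of the majority family in Case~1 attain it.

For $u>\frac12\binom{n-3}{k-2}$, Theorem~\ref{thm:main} reduces the counting problem to the extremal problem of evaluating $\Lambda(u)$, which we have not solved in general.
For $u\ge2$, it would also be interesting to determine $I(n,k,\ge u)$ up to a factor $1+o(1)$, as Theorem~\ref{thm:one} does for $u=1$.

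\end{document}
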